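# Universality of effective charge-spin models for quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which charge-spin models can describe a quantum dot at low density. For three or more Coulomb electrons in two or three dimensions, they are exactly the models invariant under spin rotations and time reversal. The electron positions may be prescribed in advance. A single smooth dot with finitely many electrostatic gates then reproduces any such model, up to an overall energy scale, as its exact lowest multiplet. No additional electrons or magnetic fields are used, and the gap above the multiplet is exponentially larger than its width. The proof introduces intermediate charge configurations between which all electrons must tunnel together, so that every exchange process becomes separately adjustable. In particular, any finite sequence of levels with any allowed total spins occurs, up to scale, at the bottom of a quantum dot spectrum. For two electrons a sign rule survives, and we show that it is sharp.

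## I. Introduction

When a few electrons are confined at low density, their repulsion holds them near the positions of least electrostatic energy. Vibrations about these positions are costly compared with tunnelling between equivalent arrangements. The lowest levels therefore form a narrow multiplet, whose total spins govern the magnetic response of the dot and the selection rules for transport.

Jefferson and Häusler [1], building on the pocket-state method [2], argued that this multiplet is described by a Heisenberg or $t$–$J$–$V$ model supplemented by ring exchange. Their derivation uses a truncated basis, perturbation theory and WKB estimates. They expected the spins of the levels to be very sensitive to the shape of the dot, and left a systematic study open. Their models belong to the multiple-exchange theory of Thouless [3], in which odd permutations act antiferromagnetically and even ones ferromagnetically. The couplings have been computed for Wigner crystals [4,5], for zigzag chains and wires [6,7], and approximately for small clusters of dots [8]. Such calculations treat one geometry at a time and do not show which models can occur.

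The closest rigorous results concern simulation. Heisenberg interactions simulate all spin Hamiltonians approximately, using encodings and additional spins [9]. Continuum electrons reproduce the ground energies of Heisenberg models to controlled accuracy, either with spin-dependent fields [10] or, as shown recently in three dimensions, with point nuclei and additional mediating electrons [11]. Time-dependent exchange generates all rotationally invariant unitaries if two auxiliary spins are supplied [12]. For a single particle, Colin de Verdière [13] showed how to prescribe finitely many eigenvalues exactly by imitating a weighted graph.

Here we prove that, for $N\ge3$, symmetry is the only restriction on the charge-spin model of a dot. The realisation is static, holds in the plane, and uses just the $N$ electrons whose spins appear in the model. It is exact for the whole multiplet and includes all multi-spin terms. We use the graph strategy of Ref. [13] and the multiple-well methods of Helffer and Sjöstrand [14] and Simon [15,16]. The new difficulty is that only a one-electron potential is available to control amplitudes in the $N$-electron configuration space. Moreover, a process that moves many electrons is normally much weaker than one that moves two.

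Section II defines the model and states the result. Section III constructs the dot, and Section IV maps it to a tight-binding problem with controlled errors. In Section V the intermediate states are eliminated and the errors are removed. Section VI compares the result with known constraints, and Section VII summarises.

## II. The model and its pocket states

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be open and connected, with hard walls if $\Omega\ne\mathbb R^d$. The unit of length is $r$ effective Bohr radii, and the unit of energy is the Coulomb energy at that distance. Then

$$H_r(v)=\sum_{i=1}^N\Big[-\frac{\Delta_i}{2r}+v(x_i)\Big]+W,\qquad W=\sum_{i<j}\frac1{|x_i-x_j|},\tag{2.1}$$

defined by its quadratic form. Low density means $r\to\infty$ at fixed $N\ge2$.

A *configuration* is a set of $N$ points of $\Omega$, called its *sites*. Pairwise disjoint configurations $Y_1,\dots,Y_\nu$ form an *admissible family* if there are site energies $\varepsilon(y)$ such that

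$$W(Y)+\sum_{y\in Y}\varepsilon(y)\ge0\tag{2.2}$$

for every $N$-element subset $Y$ of their union, with equality precisely for $Y_1,\dots,Y_\nu$. Any single configuration is admissible. So are the classical ground states of any dot, provided they are disjoint and finite in number.

A *pocket* is an ordering $p=(p_1,\dots,p_N)\in\Omega^N$ of a configuration. Let $\mathcal P_0$ be the set of the $\nu N!$ pockets of the family, and fix one ordering $p^\alpha$ of each $Y_\alpha$. A permutation $\pi$ of the electrons acts freely on pockets. It acts on orbital wavefunctions by $R_\pi$ and on spins by $P_\pi$. A *pocket state* is a vector

$$\frac1{\sqrt{N!}}\sum_\pi\operatorname{sgn}(\pi)\,R_\pi\phi_\alpha\otimes P_\pi\chi,\tag{2.3}$$

where $\chi\in(\mathbb C^2)^{\otimes N}$, the function $\phi_\alpha\ge0$ is normalised, and $\phi_\alpha^2$ concentrates at $p^\alpha$ as $r\to\infty$. The $i$th spin of $\chi$ is thus the physical spin at the site $p_i^\alpha$.

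A *charge-spin model* is a matrix $H_{\rm eff}$ on $\mathbb C^\nu\otimes(\mathbb C^2)^{\otimes N}$. Potentials $v_r$ *realise* it if, for all large $r$, there are numbers $\kappa_r>0$, $\Lambda_r\to\infty$ and an isometry $\mathcal J_r$ into the fermionic Hilbert space with the following properties.

1. $H_r(v_r)\,\mathcal J_r=\kappa_r\,\mathcal J_rH_{\rm eff}$.
2. $H_r(v_r)\ge\kappa_r\Lambda_r$ on the orthogonal complement of the range of $\mathcal J_r$.
3. $\mathcal J_r$ commutes with spin rotations and complex conjugation, and $\mathcal J_r(|\alpha\rangle\otimes\chi)$ differs from (2.3) by $o(1)$ in norm, with $\phi_\alpha$ independent of $\chi$.

Property 1 has no error term. It fixes the levels, their degeneracies and the dynamics at all times.

Let $\mathcal C_\nu$ consist of the matrices that commute with the total spin and are real symmetric in the basis $|\alpha\rangle\otimes|\sigma_1\dots\sigma_N\rangle$. Given spin-rotation invariance, reality is equivalent to time-reversal invariance.

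**Theorem 1.** *Let $N\ge3$ and let $Y_1,\dots,Y_\nu$ be admissible. A charge-spin model can be realised if and only if it belongs to $\mathcal C_\nu$. More precisely, there are a smooth confining potential $v_0$, gate profiles $f_1,\dots,f_m\in C_c^\infty(\Omega)$ and constants $a,a'>0$ such that every $H_{\rm eff}\in\mathcal C_\nu$ is realised by*

$$v_r=v_0+\sum_{l=1}^m V_l(r)f_l,\qquad \kappa_r=e^{-a\sqrt r},\qquad\Lambda_r=e^{a'\sqrt r}.\tag{2.4}$$

*Only the voltages $V_l(r)\in[-1,1]$ and the threshold for $r$ depend on $H_{\rm eff}$.*

We first prove a statement about tunnelling amplitudes. A matrix $k$ indexed by pockets is *invariant* if $k_{\pi p,\pi q}=k_{pq}$. On the antisymmetric part of $\mathbb C^{\mathcal P_0}\otimes(\mathbb C^2)^{\otimes N}$, identified with the charge-spin space as in (2.3), such a matrix acts as

$$\widehat k=\sum_{\alpha,\beta}\sum_\pi\operatorname{sgn}(\pi)\,k_{p^\alpha,\pi p^\beta}\;|\alpha\rangle\langle\beta|\otimes P_\pi.\tag{2.5}$$

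We call $k$ a *Thouless matrix* if it is real, symmetric and invariant, with all off-diagonal entries negative.

**Theorem 2.** *For $N\ge2$ and any admissible family, there is a gated dot of the form (2.4) which realises $\widehat k$ for every Thouless matrix $k$.*

## III. Intermediate configurations

We shall connect every two pockets by a long chain of intermediate configurations, all degenerate in classical energy. Each step moves all $N$ electrons, so no permutation is favoured for involving fewer of them.

### A. Classical energies

The first lemma balances the Coulomb force along a curve in configuration space, an idea from the theory of strictly correlated electrons [17].

**Lemma 1.** *An admissible family can be enlarged by any finite number of configurations while remaining admissible.*

*Proof.* Write $Y_1=\{y_1,\dots,y_N\}$. For $i\ne j$, let $W_{ij}$ be the symmetric $d\times d$ matrix $\partial^2W/\partial x_i\partial x_j$ at this configuration. Its eigenvalues are $-2|y_i-y_j|^{-3}$ and $|y_i-y_j|^{-3}$, so it is invertible.

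Choose a unit vector $\xi_1$, and put $\xi_j=-\beta W_{1j}\xi_1\neq0$ for $j\ge2$. The numbers $c_{ij}=-\xi_i\cdot W_{ij}\xi_j$ satisfy $c_{1j}=\beta|W_{1j}\xi_1|^2$, and $c_{ij}=O(\beta^2)$ for $i,j\ge2$. For a small fixed $\beta>0$ we therefore have

$$\sum_{i<j}c_{ij}(s_i-s_j)^2\ge c\sum_j(s_j-s_1)^2,\qquad c>0.\tag{3.1}$$

For $s\in\mathbb R^N$ near zero, let $w(s)=W(y_1+s_1\xi_1,\dots,y_N+s_N\xi_N)$ and define

$$\varepsilon_i(t)=\varepsilon(y_i)-\int_0^t(\partial_iw)(t',\dots,t')\,dt',\qquad E(s)=w(s)+\sum_i\varepsilon_i(s_i).$$

Both $E$ and $\nabla E$ vanish on the diagonal $s_1=\dots=s_N$. The Hessian of $E$ at zero thus annihilates $(1,\dots,1)$. Its off-diagonal entries are $-c_{ij}$, so its quadratic form is the left side of (3.1). Taylor's formula about $(s_1,\dots,s_1)$ now gives $E(s)>0$ for small $s$ off the diagonal.

Add the configurations $\{y_i+t_l\xi_i\}_{i=1}^N$ with site energies $\varepsilon_i(t_l)$, where the $t_l$ are distinct, small and nonzero. To check (2.2) for a set $Y$, collapse each new site onto its $y_i$. There are four cases.

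- If two points of $Y$ merge, its Coulomb energy is as large as we please.
- If the image has $N$ points and is none of the $Y_\alpha$, the energy is positive by continuity.
- If the image is $Y_\alpha$ with $\alpha\ge2$, then $Y=Y_\alpha$ by disjointness.
- If the image is $Y_1$, the energy is $E(s)$, which vanishes only for $Y_1$ and the new configurations. ∎

### B. The tunnelling network

From each permutation orbit of ordered pairs of distinct pockets in $\mathcal P_0$, choose one pair $(p,q)$. For each $i$, draw a smooth *track* in $\Omega$ from $p_i$ to $q_i$, which is a loop if these points coincide. Put the tracks in general position. Except at their ends they then avoid all sites, and they meet only in finitely many transversal double points. Let there be $n_\times$ such *crossings*, with $n_\times=0$ in three dimensions.

Number the $2n_\times$ passages through crossings by $s=1,\dots,2n_\times$, so that the numbers increase along each track. Set

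$$L+1=(2n_\times+1)(N+2).$$

On each track mark $L$ points in order, avoiding crossings, so that passage $s$ lies between the marks $s(N+2)-1$ and $s(N+2)$ of its track. The $j$th marks on the $N$ tracks of a pair $(p,q)$ form an *intermediate configuration* of *height* $j$. The original configurations have height $0$. Heights are counted modulo $L+1$.

Since $d\ge2$, a diffeomorphism of $\Omega$ can carry any finite list of distinct points to any other list of the same length. By Lemma 1 we may therefore deform the drawing, fixing the original sites, so that all the configurations together are admissible. Let $\mathcal N$ be the union of the tracks and $\mathcal P$ the set of all pockets, original and intermediate.

The part of a track between consecutive sites is a *lane*. The $N$ lanes joining two consecutive configurations form a *step*. Two pockets $p,q$ form a *link* of the step $e$ if, for every $i$, a lane of $e$ joins $p_i$ to $q_i$. The links of one step form one permutation orbit. Altogether the links provide one chain, with $L$ interior pockets, for each ordered pair of distinct elements of $\mathcal P_0$.

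A *hop* is a move in $\mathcal N$ between two sites that meets no third site. It is *regular* if it follows a lane, and *irregular* if it changes lane at a crossing. Let $n(p,q)$ be the sum over $i$ of the least number of hops from $p_i$ to $q_i$. The next lemma shows that crossings are harmless.

**Lemma 2.** *For distinct $p,q\in\mathcal P$, we have $n(p,q)=N$ if they form a link, and $n(p,q)\ge N+1$ otherwise.*

*Proof.* A regular hop changes the height by one. Lanes carrying different passages have ends whose heights are at cyclic distance at least $N+1$. Hence an irregular hop changes the height by at least $N+1$, and each configuration has at most one site from which such a hop can start. The graph formed by the configurations and steps has no cycle shorter than $L+1\ge N+2$.

A link clearly has $n=N$. Conversely, suppose $n(p,q)\le N$.

If $p$ and $q$ belong to different configurations, every electron makes exactly one hop. At most one hop is irregular, so at least one is regular. The heights then differ by one, which forces all the hops to be regular. They belong to the unique step between the two configurations, so $p,q$ form a link.

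If $p$ and $q$ belong to the same configuration, two of its sites are joined by a shortest route of at most $N$ hops. This route cannot turn at two different crossings, since successive such turns are at least $N+1$ hops apart. It cannot turn twice at one crossing, because the four lane ends there are mutually one hop apart. Nor can it turn exactly once, since the other hops could not restore the height.

The route is therefore regular. It never reverses a lane, and each site has exactly one lane in each adjoining step. It thus gives a closed walk without reversals in the graph of steps. Such a walk contains a cycle, which is impossible in $N$ hops. ∎

### C. The confining potential

For a function $b\ge0$, the *$b$-length* of a path is $\int\sqrt b\,|dx|$. Let $\operatorname{dist}_b$ be the corresponding distance in $\mathbb R^d$. Fix $\delta=1/20$.

**Lemma 3.** *There is a smooth $b\ge0$ of quadratic growth, whose zeros are exactly the sites and are nondegenerate. There are also functions $0\le g_e\in C_c^\infty(\Omega)$, one for each step, vanishing near all sites, with the following property. For $u_e\in[0,1]$ put*

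$$b_u=b+\sum_eu_eg_e,\qquad D_u(X,X')=\sum_i\operatorname{dist}_{b_u}(x_i,x_i').$$

*Then, for distinct pockets $p,q$:*

*(i) $D_u(p,q)\ge N-\delta$.*

*(ii) $D_u(p,q)\ge N+1-\delta$ if $p,q$ do not form a link, or form a link of a step with $u_e=1$.*

*(iii) If $u_e=0$, each lane of $e$ has $b_u$-length at most $1$.*

*Proof.* Adding bumps to a small positive constant gives a smooth $b_0>0$ for which every lane has length $1$ and every crossing halves its two lanes. In each step $e$ select one lane. Choose a bump $g_e$ which meets $\mathcal N$ only inside this lane, away from sites and crossings, and raises its length to $2$.

If paths are restricted to $\mathcal N$, every hop costs at least $1$. Any alternative to a selected lane passes through a third site and costs at least $2$. By Lemma 2, the bounds (i) and (ii) then hold with $\delta=0$ for the relevant metrics $b_0$ and $b_0+g_e$.

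To remove the restriction, take a smooth $f\ge0$ which vanishes exactly on $\mathcal N$ and equals $|x|^2$ at large distances. Let $b'$ be $b_0$ or $b_0+g_e$. As $t\to\infty$, the $(b'+tf)$-distance between two sites increases to a limit no larger than their restricted $b'$-distance.

The limit equals that distance. Indeed, almost minimising paths have bounded Euclidean length because $\inf b'>0$, so a subsequence converges uniformly. By lower semicontinuity, the $(b'+t'f)$-length of the limiting path is at most the limiting distance for every $t'$. That path therefore lies in $\mathcal N$, which gives the opposite inequality. Fix $t$ so that each of these finitely many distances is within $\delta/(2N)$ of its limit.

Finally put $b=\psi\,(b_0+tf)$. Here $0\le\psi\le1$ is smooth, equals $1$ outside balls of radius $\varrho$ about the sites, and vanishes exactly at their centres, nondegenerately. Take the balls disjoint from one another and from the supports of the $g_e$.

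The factor $\psi$ shortens distances by only $O(\varrho)$. To see this, replace the part of a path between its first entrance to a ball and its last exit by a chord, one ball after another. For small $\varrho$, statements (i) and (ii) follow, using monotonicity in $u$. Statement (iii) holds because $b\le b_0$ on $\mathcal N$ and the other gates miss the lanes of $e$. ∎

Choose $v_1\in C_c^\infty(\Omega)$ with $v_1(y)=\varepsilon(y)$ and $\nabla v_1(y)=-\nabla_yW(Y)$ at every site $y$. Here $Y$ is the unique configuration containing $y$. For a large constant $C_0$,

$$\widetilde W(X)=W(X)+\sum_i\big[v_1(x_i)+C_0b(x_i)\big]\tag{3.2}$$

is nonnegative and vanishes exactly on $\mathcal P$. To check this, consider the finitely many zeros of $\sum_i b(x_i)$. Near a zero outside $\mathcal P$, the function $W+\sum_iv_1(x_i)$ is positive, by (2.2) or because two electrons are close. Near $p\in\mathcal P$ it is $O(|X-p|^2)$, whereas $\sum_i b(x_i)\ge c|X-p|^2$. Elsewhere it is bounded below, and $\sum_i b(x_i)$ is bounded away from zero.

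To each link assign the path which moves the electrons along their lanes one at a time. This path avoids collisions, so $\widetilde W$ is bounded on it. Fix $\lambda>0$ so small that on all these paths

$$\int\sqrt{\lambda(\widetilde W+1)}\,|dX|\le\delta.\tag{3.3}$$

Now define

$$U_u(X)=\sum_ib_u(x_i)+\lambda\widetilde W(X).\tag{3.4}$$

Its zeros are exactly the pockets and are nondegenerate. Near them $U_u$ is independent of $u$. For a pocket $p$ of the configuration $Y$, let $z_Y$ be the ground energy of the oscillator $-\Delta+\frac12X\cdot U_u''(p)X$. Let $\omega>0$ be the least excitation energy of these oscillators.

We need one more gate for each configuration $Y$. Let $\gamma_Y\in C_c^\infty(\Omega)$ equal $1$ near one site of $Y$ and vanish near all other sites. Take $0\le\gamma_Y\le1$, with disjoint supports. For $|\theta_Y|\le\theta_0=\omega/(8N)$, put

$$\mathcal H=-h^2\Delta+U_u+h\sum_Y(\theta_Y-z_Y)\sum_i\gamma_Y(x_i),\qquad h=\sqrt{\frac{\lambda}{2r}}.\tag{3.5}$$

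Then $\mathcal H=\lambda H_r(v)$, where

$$v=v_1+(C_0+\lambda^{-1})b+\sum_eu_e\frac{g_e}\lambda+\sum_Yh(\theta_Y-z_Y)\frac{\gamma_Y}\lambda.\tag{3.6}$$

For large $r$ this has the form (2.4). Nothing so far depends on the model to be realised.

## IV. Mapping to a tight-binding model

We now study $\mathcal H$ on $L^2(\Omega^N)$, postponing spin and statistics. All estimates are for $h\to0$ and are uniform in $(\theta,u)$. The method is that of Refs. [14,16], but we derive the tunnelling bounds directly to accommodate the Coulomb singularity and the parameters.

### A. Localised states

We use the harmonic approximation in the following form [15]. Suppose that $U\ge0$ and $V$ are smooth and bounded on Euclidean space, that $U$ is bounded away from zero at infinity, and that $U$ has finitely many zeros $p$, all nondegenerate. Then the $j$th eigenvalue of $-h^2\Delta+U+hV$, divided by $h$, converges to the $j$th eigenvalue of

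$$\bigoplus_p\big[-\Delta+\tfrac12X\cdot U''(p)X+V(p)\big].$$

The conclusion extends to our potentials by the min–max principle. For lower bounds, remove the walls and use a smaller smooth bounded potential, independent of $u$, which agrees with the given one near its zeros and is positive elsewhere and at infinity. For upper bounds, use oscillator eigenfunctions cut off near those zeros.

Choose a smooth radial cutoff $0\le\zeta\le1$ on $\mathbb R^{dN}$, equal to $1$ near the origin. Take its support so small that the translates $\zeta(X-q)$, $q\in\mathcal P$, have disjoint supports on which $D_u(q,X)\le\delta$. All pockets except $p$ are filled in by

$$F_p(X)=\lambda\sum_{q\ne p}\zeta(X-q).$$

Apply the harmonic approximation at $\theta=0$. The $\theta$ terms have norm at most $h\omega/8$. It follows that $\mathcal H$ has exactly $|\mathcal P|$ eigenvalues in $[-h\omega/4,h\omega/4]$, and that $\mathcal H+F_p$ has exactly one, which we call $\mu_p$. In both cases the remaining spectrum lies above $3h\omega/4$.

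Let $\phi_p\ge0$ be the normalised ground state of $\mathcal H+F_p$. It depends continuously on $(\theta,u)$, and uniqueness gives $R_\pi\phi_p=\phi_{\pi p}$. By elliptic regularity and Harnack's inequality, it is smooth and positive on the connected set where no electrons collide. We have

$$U_u+F_p\ge c\min\{|X-p|^2,1\},\qquad\langle\phi_p,(U_u+F_p)\phi_p\rangle=O(h).\tag{4.1}$$

The weight of $\phi_p^2$ outside the ball of radius $\rho=h^{1/3}$ about $p$ is therefore $O(h^{1/3})$. Use the ground state at $\theta=0$ as a trial state at $\theta$, and conversely. For a pocket $p$ of $Y$ this gives

$$\mu_p=h\theta_Y+o(h).\tag{4.2}$$

### B. Upper bounds on tunnelling

Put $\delta'=\delta/(N+1)$ and $\Phi_p=(1-\delta')\min\{D_u(p,\cdot),N+1\}$. This function is bounded and Lipschitz, and

$$|\nabla\Phi_p|^2\le(1-\delta')^2\sum_ib_u(x_i)\le(1-\delta')(U_u+F_p).$$

Following Agmon [18], multiply the eigenvalue equation by $e^{2\Phi_p/h}\phi_p$ and integrate. Dropping the nonnegative term $h^2\|\nabla(e^{\Phi_p/h}\phi_p)\|^2$ leaves

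$$\delta'\int(U_u+F_p)\,e^{2\Phi_p/h}\phi_p^2\le Ch\int e^{2\Phi_p/h}\phi_p^2.$$

Outside the ball of radius $\rho$ about $p$, (4.1) gives $\delta'(U_u+F_p)\ge2Ch$. The integral of $e^{2\Phi_p/h}\phi_p^2$ outside the ball is thus no larger than the integral inside, where $\Phi_p=O(\rho^2)$. Hence

$$\|e^{\Phi_p/h}\phi_p\|\le e^{o(1)/h}.$$

The triangle inequality gives $\Phi_p+\Phi_q\ge\min\{D_u(p,q),N+1\}-\delta$. Also $\Phi_p\ge N-3\delta$ on the support of $F_p$. Write $\sigma=e^{-(N-4\delta)/h}$ and $T_{qp}=\langle\phi_q,F_p\phi_p\rangle\ge0$. Lemma 3 then yields, for $p\ne q$,

$$\langle\phi_q,\phi_p\rangle\le\sigma,\qquad\|F_p\phi_p\|\le\sigma,\tag{4.3}$$

$$T_{qp}\le\lambda\langle\phi_q,\phi_p\rangle\le e^{-(N+1-3\delta)/h}\quad\text{in case (ii) of Lemma 3.}\tag{4.4}$$

### C. A lower bound on tunnelling

Let $p,q$ form a link of a step with $u_e=0$. By Lemma 3(iii) and (3.3), its path satisfies

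$$\int\sqrt{U_u+F_p}\,|dX|\le N+\delta.\tag{4.5}$$

Near this path, $\ell=\log\phi_p$ obeys $h^2(\Delta\ell+|\nabla\ell|^2)=U_u+F_p+O(h)$. Let $\chi_X$ be the translate to $X$ of a smooth real bump, scaled to radius $\rho$ and normalised in $L^2$. Multiplying by $\chi_X^2$ and integrating by parts gives, for $X$ on the path,

$$h^2\|\chi_X\nabla\ell-\nabla\chi_X\|^2=\int\big(U_u+F_p+O(h)\big)\chi_X^2+h^2\|\nabla\chi_X\|^2=(U_u+F_p)(X)+o(1).$$

Since $\int\chi_X\nabla\chi_X=0$, the average $\bar\ell(X)=\int\chi_X^2\ell$ has gradient $\int\chi_X(\chi_X\nabla\ell-\nabla\chi_X)$. The Cauchy–Schwarz inequality and (4.5) imply

$$h\bar\ell(q)\ge h\bar\ell(p)-(N+\delta)-o(1).$$

Harnack's inequality on the scale $h$ shows that $h\ell$ varies by only $O(\rho)$ on each of the balls of radius $\rho$ about $p$ and $q$. The first ball carries almost all the weight of $\phi_p^2$, so $\phi_p\ge1$ somewhere in it. Therefore $\phi_p\ge e^{-o(1)/h}$ on the first ball, and $\phi_p\ge e^{-(N+\delta+o(1))/h}$ on the second. On the second ball we likewise have $\phi_q\ge e^{-o(1)/h}$, and $F_p=\lambda$ there. Integration over it gives

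$$T_{qp}\ge e^{-(N+2\delta)/h}.\tag{4.6}$$

### D. The Hamiltonian matrix

Let $\Pi$ project onto the lowest $|\mathcal P|$ eigenstates of $\mathcal H$. Since $(\mathcal H-\mu_p)\phi_p=-F_p\phi_p$, the spectral gap gives $\|(1-\Pi)\phi_p\|=O(\sigma/h)$. The Gram matrix $G$ of the vectors $\Pi\phi_p$ is thus $1+O(\sigma)$, and

$$\langle\Pi\phi_q,\mathcal H\Pi\phi_p\rangle=\mu_pG_{qp}-T_{qp}+O(\sigma^2/h).\tag{4.7}$$

Orthonormalise these vectors with $G^{-1/2}$, following Löwdin [19]. Let $M$ be the matrix of $\mathcal H$ in the resulting basis, and write $\mu=\operatorname{diag}(\mu_p)$. The terms linear in $G-1$ cancel in $G^{1/2}\mu G^{-1/2}+G^{-1/2}\mu G^{1/2}$. Averaging (4.7) with its transpose therefore gives

$$M=\mu-\tfrac12(T+T^{\mathsf T})+O(\sigma^2/h).$$

The error is below $e^{-(N+1)/h}$, because $2N-8\delta>N+1$. With (4.2), (4.4) and (4.6) we have proved the following.

**Lemma 4.** *The lowest $|\mathcal P|$ eigenstates of $\mathcal H$ span a space with a real orthonormal basis $\psi_p=\phi_p+o(1)$, which satisfies $R_\pi\psi_p=\psi_{\pi p}$. The matrix $M$ of $\mathcal H$ in this basis is real, symmetric, invariant and continuous in $(\theta,u)$. For small $h$ and $p\neq q$:*

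*(a) $M_{pp}=h\theta_Y+o(h)$ for each pocket $p$ of $Y$.*

*(b) $|M_{pq}|\le e^{-(N+3/4)/h}$ if $p,q$ do not form a link, or form a link of a step with $u_e=1$.*

*(c) $M_{pq}\le-e^{-(N+1/4)/h}$ if $p,q$ form a link of a step with $u_e=0$.*

## V. General exchange terms

### A. Eliminating the intermediate pockets

Given a Thouless matrix $k$ and a small $\eta>0$, define a real symmetric invariant matrix $K(k)$ on $\mathcal P$ as follows. On the chain of the ordered pair $(p,q)$, each interior pocket has energy $2\eta^{-2}$ and each interior link has amplitude $-\eta^{-2}$. The two end links have amplitude

$$-\eta^{-1}\sqrt{(L+1)|k_{pq}|/2}.$$

An original pocket $p$ has energy $k_{pp}+L\sum_{q\ne p}|k_{pq}|$. All other entries vanish. Listing the original pockets first, we have

$$K=\begin{pmatrix}K_0&\eta^{-1}K_1^{\mathsf T}\\ \eta^{-1}K_1&\eta^{-2}K_2\end{pmatrix}.$$

Here $K_2\ge\tau>0$ is a direct sum of $L\times L$ tridiagonal matrices with entries $(-1,2,-1)$. The inverse of such a matrix has diagonal corner entries $L/(L+1)$ and off-diagonal corner entries $1/(L+1)$. Each chain therefore contributes $|k_{pq}|/2$ to the $(p,q)$ entry of $K_1^{\mathsf T}K_2^{-1}K_1$, and $L|k_{pq}|/2$ to each of the two diagonal entries. There are two chains for each unordered pair, so

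$$K_0-K_1^{\mathsf T}K_2^{-1}K_1=k.\tag{5.1}$$

Let $\iota$ be the inclusion of $\mathbb C^{\mathcal P_0}$ in $\mathbb C^{\mathcal P}$.

**Lemma 5.** *Let $k$ range over a compact set of Thouless matrices, and let $Q$ be real, symmetric and invariant with $\|Q\|\le\eta$. For small $\eta$ there is a real isometry $I$ onto the span of the lowest $|\mathcal P_0|$ eigenvectors of $K+Q$. It commutes with permutations, is continuous in $(k,Q)$, and satisfies*

$$I=\iota+O(\eta),\qquad I^{\mathsf T}(K+Q)I=k+O(\eta).$$

*All the other eigenvalues are at least $\tau\eta^{-2}-1$.*

*Proof.* The last statement follows from the min–max principle, applied to vectors supported on the intermediate pockets. Put

$$Z=\begin{pmatrix}1\\-\eta K_2^{-1}K_1\end{pmatrix}.$$

By (5.1), $(K+Q)Z=\iota k+O(\eta)$. The lowest $|\mathcal P_0|$ eigenvalues are therefore bounded above independently of $\eta$. They are separated from the rest, so their spectral projection $\Pi'$ is continuous, and $\|(1-\Pi')Z\|=O(\eta^2)$. Thus $Z'=\Pi'Z=\iota+O(\eta)$, and

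$$Z'^{\mathsf T}(K+Q)Z'=Z'^{\mathsf T}(K+Q)Z=k+O(\eta).$$

Take $I=Z'(Z'^{\mathsf T}Z')^{-1/2}$. ∎

### B. Exact adjustment of the gates

We use the Poincaré–Miranda theorem [20]. It states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for every $j$, its $j$th component is negative on the lower $j$th face and positive on the upper one.

*Proof of Theorem 2.* Let $k^*$ be $\lambda$ times the given Thouless matrix. Set

$$\kappa=e^{-(N+1/2)/h},\qquad\eta=e^{-1/(10h)}.$$

Our unknowns are the $\theta_Y\in[-\theta_0,\theta_0]$, the $u_e\in[0,1]$, and the independent entries of a real symmetric invariant matrix $k$. The latter range over a small fixed cube of Thouless matrices centred at $k^*$.

Let $Q(\theta,u)$ be obtained from $\kappa^{-1}M$ by setting the diagonal and link entries to zero. By Lemma 4(b), $\|Q\|=O(e^{-1/(4h)})\le\eta$ throughout the box. The isometry $I$ of Lemma 5 is therefore defined for all values of the unknowns. Consider the equations

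$$\begin{aligned}
M_{pp}-\kappa K_{pp}(k)&=0&&\text{for one pocket of each configuration},\\
M_{pq}-\kappa K_{pq}(k)&=0&&\text{for one link of each step},\\
I^{\mathsf T}\big(K(k)+Q\big)I-k^*&=0&&\text{for each independent entry}.
\end{aligned}\tag{5.2}$$

There is one equation for each unknown, and the left sides are continuous. We check their signs on the faces.

On $\theta_Y=\pm\theta_0$, the first expression is $\pm h\theta_0+o(h)$. For a link we have

$$c\,e^{-(N+2/5)/h}\le\kappa|K_{pq}|\le e^{-(N+3/10)/h}.$$

The second expression is thus negative at $u_e=0$, by Lemma 4(c), and positive at $u_e=1$, by Lemma 4(b). The third expression is $k-k^*+O(\eta)$, so it also has the required signs. Hence (5.2) has a solution for every sufficiently small $h$.

At this solution, invariance gives $M=\kappa(K+Q)$ exactly. The orthonormal functions $\Psi_p=\sum_qI_{qp}\psi_q$, for $p\in\mathcal P_0$, then satisfy

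$$\mathcal H\Psi_p=\kappa\sum_{q\in\mathcal P_0}k^*_{qp}\Psi_q,\qquad\Psi_p=\phi_p+o(1),\qquad R_\pi\Psi_p=\Psi_{\pi p}.$$

On their orthogonal complement, $\mathcal H\ge\kappa(\tau\eta^{-2}-1)\ge\lambda\kappa e^{1/(6h)}$.

Define $\mathcal J_r$ by (2.3), with $\Psi_{p^\alpha}$ in place of $\phi_\alpha$. Since $\mathcal H=\lambda H_r(v)$, properties 1–3 follow, with

$$a=(N+\tfrac12)\sqrt{2/\lambda},\qquad a'=\tfrac16\sqrt{2/\lambda}.\qquad∎$$

### C. Disappearance of the sign rule

It remains to remove the restriction to negative amplitudes. A related way of obtaining both signs within a symmetry sector appears in Ref. [21]. Here the Pauli principle supplies the sector.

*Proof of Theorem 1.* If a model is realised, then $H_{\rm eff}=\kappa_r^{-1}\mathcal J_r^*H_r\mathcal J_r$ belongs to $\mathcal C_\nu$ by property 3.

Conversely, let $H_{\rm eff}\in\mathcal C_\nu$. By Schur–Weyl duality it is a linear combination of the operators $|\alpha\rangle\langle\beta|\otimes P_\pi$. Hence $H_{\rm eff}=\widehat k$ for some invariant $k$. The map $k\mapsto\widehat k$ respects complex conjugation and transposition, so we may take $k$ real and symmetric.

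For $N\ge3$ there is no totally antisymmetric state of $N$ spins $1/2$. This means that

$$\sum_\pi\operatorname{sgn}(\pi)P_\pi=0.\tag{5.3}$$

By (2.5), subtracting the same constant from every entry of $k$ leaves $\widehat k$ unchanged. A large enough constant turns $k$ into a Thouless matrix, and Theorem 2 applies. ∎

## VI. Comparison with exact results and earlier models

In one dimension, the Lieb–Mattis theorem [22] orders the lowest energies of the spin sectors: $E(S)\le E(S')$ for $S<S'$. In higher dimensions no restriction on the order of the levels, or on the ratios of their spacings, remains.

**Corollary.** *Let $N\ge3$ and $d=2$ or $3$. Prescribe real numbers $E_1\le\dots\le E_n$ and any total spins $S_1,\dots,S_n$ allowed for $N$ electrons. For every large $r$ there is a smooth dot whose lowest $n$ spin multiplets have exactly these spins and the energies $\kappa_rE_1,\dots,\kappa_rE_n$.*

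*Proof.* Lemma 1 provides an admissible family with $\nu=n$. In the $j$th copy of the spin space, choose a multiplet of spin $S_j$ generated by a real highest-weight vector. Let $H_{\rm eff}$ equal $E_j$ on this multiplet, and $E_n+1$ on the complement of all the chosen multiplets. Then $H_{\rm eff}\in\mathcal C_\nu$, and Theorem 1 applies. ∎

Already for $\nu=1$, taking $H_{\rm eff}$ to be a function of the total spin gives every ordering of the $E(S)$.

As a second example, consider electrons at the corners of a square. For $N=4$, Ref. [1] obtains a nearest-neighbour antiferromagnet. The space $\mathcal C_1$ has dimension ten in this case. It is spanned by the identity, the six pair interactions, and the three products $(\mathbf s_i\cdot\mathbf s_j)(\mathbf s_k\cdot\mathbf s_l)$ over disjoint pairs. By Theorem 1, the same four positions support every choice of the ten coefficients, including a pure four-spin interaction. With a fifth electron at the centre, Ref. [1] finds a ground state with $S=3/2$. Other potentials give $S=1/2$ or $S=5/2$ with the same limiting charge density. The positions of the electrons in a Wigner molecule thus place no constraint on its spin Hamiltonian.

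Finally, (5.3) fails for two electrons, and so does the conclusion of Theorem 1. Every model in $\mathcal C_\nu$ can then be written uniquely as

$$H_{\rm eff}=A\otimes1-B\otimes P_{12},\tag{6.1}$$

with real symmetric $\nu\times\nu$ matrices $A$ and $B$.

**Proposition.** *If (6.1) is realised by any potentials, then $A_{\alpha\beta}\le0$ for $\alpha\ne\beta$, and $B_{\alpha\beta}\le0$ for all $\alpha,\beta$. If these inequalities are strict, it is realised.*

*Proof.* The second statement is Theorem 2. For the first, fix $t>0$ and let $\mathcal T=e^{-tH_r/\kappa_r}$. On the fermionic space its norm is at most $e^{t\|H_{\rm eff}\|}$, by properties 1 and 2. By property 3, its matrix elements between pocket states converge to those of $e^{-tH_{\rm eff}}$. These matrix elements are

$$\langle\phi_\alpha,\mathcal T\phi_\beta\rangle\langle\chi,\chi'\rangle-\langle\phi_\alpha,\mathcal TR_{12}\phi_\beta\rangle\langle\chi,P_{12}\chi'\rangle.$$

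Both orbital factors are nonnegative, because the spinless semigroup preserves positivity. Take $\chi=|{\uparrow\downarrow}\rangle$, and let $\chi'$ be $|{\uparrow\downarrow}\rangle$ or $|{\downarrow\uparrow}\rangle$. It follows that

$$e^{-tH_{\rm eff}}=A(t)\otimes1-B(t)\otimes P_{12},$$

where $A(t)$ and $B(t)$ have nonnegative entries. Since $A(t)=1-tA+O(t^2)$ and $B(t)=-tB+O(t^2)$, the inequalities follow. ∎

The two-electron square of Ref. [1] corresponds to $\nu=2$ and $A=B$, with diagonal entries $-J/2$ and off-diagonal entries $-\Delta$. The triplets then lie at zero and the singlets at $-J\pm2\Delta$, as found there.

## VII. Summary and outlook

For three or more electrons on any admissible family of configurations, the realisable charge-spin models are precisely the real, spin-rotation invariant ones. One gated dot produces all of them exactly, on the scale $e^{-a\sqrt r}$ characteristic of exchange at low density. This turns the mapping of Ref. [1] into a classification and determines how far the shape of a dot can influence its spin spectrum. Both $d\ge2$ and $N\ge3$ are necessary.

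The result is an existence theorem at fixed $N$. The dot has a strong pinning landscape, the number of gates grows at least as fast as $N!$, and some voltages must be set with exponential precision. The theorem does not compute the couplings of a given simple dot. Models whose charge configurations share sites, such as a general $t$–$J$–$V$ model, are covered as matrices, but their configurations are represented here by disjoint sets of points. It remains to find which models survive when the number of gates and their precision are bounded by powers of $N$.

## References

[1] J. H. Jefferson and W. Häusler, Phys. Rev. B **54**, 4936 (1996); arXiv:cond-mat/9605200.

[2] W. Häusler, Z. Phys. B **99**, 551 (1996).

[3] D. J. Thouless, Proc. Phys. Soc. **86**, 893 (1965).

[4] M. Roger, Phys. Rev. B **30**, 6432 (1984).

[5] B. Bernu, L. Cândido and D. M. Ceperley, Phys. Rev. Lett. **86**, 870 (2001).

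[6] A. D. Klironomos, J. S. Meyer, T. Hikihara and K. A. Matveev, Phys. Rev. B **76**, 075302 (2007).

[7] B. Antonio, A. Bayat, S. Kumar, M. Pepper and S. Bose, arXiv:1507.04138.

[8] A. Mizel and D. A. Lidar, Phys. Rev. B **70**, 115310 (2004).

[9] T. Cubitt, A. Montanaro and S. Piddock, Proc. Natl. Acad. Sci. USA **115**, 9497 (2018); arXiv:1701.05182.

[10] N. Schuch and F. Verstraete, Nature Phys. **5**, 732 (2009).

[11] OpenAI, *QMA-hardness of continuum Coulomb energy with unit nuclear charges*, preprint, github.com/openai/math (2026).

[12] I. Marvian, H. Liu and A. Hulse, arXiv:2202.01963.

[13] Y. Colin de Verdière, Ann. Sci. École Norm. Sup. (4) **20**, 599 (1987).

[14] B. Helffer and J. Sjöstrand, Comm. Partial Differential Equations **9**, 337 (1984).

[15] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); erratum **40**, 224 (1984).

[16] B. Simon, Ann. of Math. **120**, 89 (1984).

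[17] M. Seidl, P. Gori-Giorgi and A. Savin, Phys. Rev. A **75**, 042511 (2007).

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] P.-O. Löwdin, J. Chem. Phys. **18**, 365 (1950).

[20] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).

[21] S. P. Jordan, D. Gosset and P. J. Love, Phys. Rev. A **81**, 032331 (2010).

[22] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).
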